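\documentclass[11pt,a4paper,leqno]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\eps}{\varepsilon}

\parskip \smallskipamount

\begin{document}

\begin{center}
  \bfseries TAIL-OPTIMAL SCHEDULING IN THE SINGLE-SERVER QUEUE\\
  WITH WEIBULL AND LOGNORMAL JOB SIZES
  \footnotetext{\normalfont
    {\it Mathematics subject classifications.\/}
    Primary 60K25, 90B36; secondary 60F10, 60G70.

    {\it Key words and phrases.\/} Response time, scheduling, tail
    optimality, subexponential distribution, busy period.
    }
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small
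  We find the lightest response-time tail that scheduling can produce in
  the $GI/GI/1$ queue when the job sizes are of Weibull type or lognormal.
  We give its exact asymptotics, construct a policy which attains it, and
  prove a converse valid for all policies.
\end{quotation}

\section{Introduction}

Weibull and lognormal laws are standard models for job sizes in computer
systems, and such systems are often judged by the tail of the response
time.  Borst \textit{et al.}\ (2003) and Boxma and Zwart (2007) survey how
this tail depends on the order of service.  The best order has been studied
for light-tailed and for power-law job sizes.  Here we determine it for the
two most familiar families lying between these extremes.

Jobs $1,2,\dots$ arrive at an initially empty unit-rate server at times
$a_1<a_2<\cdots$.  The interarrival times $A_n=a_{n+1}-a_n$ are i.i.d.\ with
mean $1/\lambda$ and finite variance.  The sizes $S_n$ are independent of
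the arrival times, and are i.i.d.\ copies of a positive random variable $S$
with distribution function $F$.  We always suppose that
\[
  \rho=\lambda\E S<1 .
\]
Write $\Fb=1-F=e^{-H}$, and let $h=H'$ be the hazard rate.  We also suppose
that one of two conditions holds.  The first is that $h$ is eventually
continuously differentiable and, as $y\to\infty$,
\begin{equation}\label{W}\tag{W}
  \frac{yh'(y)}{h(y)}\to\beta-1\quad\text{for some $0\le\beta<1$},
  \qquad \frac{yh(y)}{\log^2y}\to\infty .
\end{equation}
This covers the Weibull tails $\exp(-y^\beta)$ for all $0<\beta<1$, and also
$\exp(-\log^k y)$ for $k>3$.  The second condition is that
\begin{equation}\label{L}\tag{L}
  \text{$\log S$ is normal, with mean $\mu$ and variance $\sigma^2>0$.}
\end{equation}

A \emph{policy} $\pi$ is any measurable way of dividing the capacity of the
server among the jobs present.  Preemption, idling, randomisation and
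knowledge of the future are all allowed.  Let $T_n$ be the time between the
arrival and the completion of job $n$, and put
\[
  P_\pi(t)=\limsup_{n\to\infty}\frac1n\sum_{j=1}^n\P(T_j>t).
\]
For the usual policies this is the tail of the stationary response time.
Policies can be compared in two ways.  One may minimise the \emph{tail
constant} $\limsup_{t\to\infty} P_\pi(t)/G(t)$, for a function $G$ of the
right order.  Or, following Wierman and Zwart (2012), one may ask whether
$\pi$ is \emph{tail-competitive}, meaning that
$\limsup_{t\to\infty}P_\pi(t)/P_{\pi'}(t)<\infty$ for every policy $\pi'$.

For light-tailed sizes, first-come-first-served (FCFS) has the best
exponential decay rate (Stolyar and Ramanan (2001)).  Grosof \textit{et
al.}\ (2021) showed that its tail constant can be improved, and Yu and
Scully (2024) found the smallest constant for the $M/G/1$ queue.  Their
\emph{Boost} policy is the closest earlier work to ours.  For regularly
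varying sizes, processor sharing and shortest-remaining-processing-time give
$P_\pi(t)\sim\Fb((1-\rho)t)$, which has the order of the trivial lower bound
$\Fb(t)$; see Zwart and Boxma (2000) and Nuyens \textit{et al.}\ (2008).
Li \textit{et al.}\ (2026) take this as their benchmark for several servers.

Neither theory covers \eqref{W} or \eqref{L}.  In these cases FCFS gives
\begin{equation}\label{fcfs}
  P_\pi(t)\sim\frac{\lambda}{1-\rho}\,\frac{\Fb(t)}{h(t)}
\end{equation}
(Pakes (1975), Veraverbeke (1977)).  With Poisson arrivals, processor
sharing still gives $\Fb((1-\rho)t)$ for lognormal sizes and for Weibull
sizes with $\beta<1/2$ (Jelenkovi\'c and Mom\v{c}ilovi\'c (2003)).  Both
expressions exceed $\Fb(t)$ by at least a power of $t$.  To our knowledge,
even the order of the best tail has been an open problem.

Our main result, Theorem~\ref{main}, solves this problem.  Put
$\kappa=\lambda\E[S\log S]$.  Under \eqref{W} the best tail is
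\begin{equation}\label{GW}
  G(t)=\frac{e^{-\kappa}}{1-\rho}\,h(t)^{-\rho}\,\Fb(t).
\end{equation}
Under \eqref{L}, with $\theta=1-\rho+\rho e^{-\sigma^2}$ and
$r=\rho e^{-\sigma^2}/\theta$, it is
\begin{equation}\label{GL}
  G(t)=\frac{\theta^{1-r}}{1-\rho}
  \left(\frac{\sigma^2e^{-\sigma^2/2}}{\log t}\right)^{r}\Fb(\theta t).
\end{equation}
In both cases $G$ is smaller, by at least a power of $t$, than the two
classical tails above, and larger than $\Fb$ by a power of $t$.  As a
corollary we show that no policy is tail-competitive.

The method comes from the study of the maximum of a random walk on a random
time interval.  The number of jobs in the first busy period is
\[
  \tau=\min\Bigl\{n\ge1:\sum_{j=1}^n(S_j-A_j)\le0\Bigr\}.
\]
Asmussen (1998) showed that the maximum of this walk up to time $\tau$ has
tail asymptotic to $\E\tau\,\Fb(t)$, and Foss and Zachary (2003) extended
this to all stopping times.  They split the event according to the position
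of the walk just before the decisive jump.  When that position is small, the
$k$th step contributes $\P(\tau\ge k)\Fb(t)$, and the remaining case is
shown to be negligible.  We apply this decomposition to the \emph{number of
late jobs} in a busy period.  The maximum does not depend on a
work-conserving policy, but this number does, and the decomposition reduces
its minimisation to a problem with one large job and a fluid of small ones.
We need a sharper estimate of the remainder than theirs, and prove it in the
Appendix.  From Yu and Scully (2024) we take the use of shifted arrival
times as priorities, the logarithmic dependence of the shift on the job
size, and the use of an exponential cost to compare schedules.

\section{Results}

We begin by defining the policy, and then give Theorem~\ref{main} and two
corollaries.  The upper bound rests on Theorem~\ref{upper}, and the converse
on Lemma~\ref{cost}.  Two estimates for sums of independent random variables
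are left to the Appendix.

The letters $c$ and $C$ denote positive constants which may change from line
to line, $\I$ denotes an indicator, and $h$ without an argument means
$h(y)$.  Under \eqref{L} the standard expansion of the normal hazard rate
gives $yh=(\log y-\mu)/\sigma^2+O(1/\log y)$ and $yh'/h\to-1$; in this case
we put $\beta=0$.  Thus in both cases $h$ is eventually decreasing and
regularly varying with index $\beta-1$, and
\begin{equation}\label{hlow}
  yh(y)\ge c\log y\quad\text{for all large $y$}.
\end{equation}
In particular all moments of $S$ are finite.

A \emph{boost rule} is a measurable function $b_y(s)$ which vanishes for $y$
below some large $y_0$ and satisfies $0\le b_y(s)\le C\log y/h(y)$ for
$y\ge y_0$.  It defines a policy as follows.  If job $n$ is larger than all
earlier jobs of its busy period, it receives the \emph{tag} $a_n$.
Otherwise it receives the tag $a_n-b_y(S_n)$, where $y$ is the largest
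earlier size in its busy period.  The server always works, preemptively, on
the job with the smallest tag, and ties are broken by order of arrival.
Such a policy is work-conserving and does not use the future.

We now choose the rule.  Under \eqref{W} put $p=q=1$ and
\[
  x=y+\frac{\rho\log(1/h)-\kappa}{h},\qquad z=x-\frac{\log(1/h)}{h}.
\]
Under \eqref{L} put $p=1/\theta$, $q=e^{-\sigma^2}/\theta$,
$Q=\log(\theta yh)+\sigma^2/2$ and
\[
  x=p\Bigl(y-\frac{rQ}{h}\Bigr),\qquad
  z=q\Bigl(y+\frac{(1-r)Q-\mu-\sigma^2}{h}\Bigr).
\]
In both cases let
\[
  \Delta=x-z,\qquad \gamma=h/q,\qquad \Lambda=2\log\log y .
\]
The quantities $x,z,\Delta,\gamma,\Lambda$ are always understood as
functions of $y$.  They satisfy $x\sim py$, $z\sim qy$,
$\Delta\asymp\log y/h$ and
\begin{equation}\label{bal}
  (1-\rho)p+\rho q=1,\qquad x=y+\rho\Delta-\kappa/\gamma .
\end{equation}
(Under \eqref{L}, use $r=\rho q$ and $\kappa=\rho(\mu+\sigma^2)$.)  Let
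$\ell_y(s)$ be the point of $[-\Lambda,\Lambda]$ nearest to $\log s$.  We
write $\pi^*$ for the policy with boost rule
\begin{equation}\label{star}
  b_y(s)=\Delta-\ell_y(s)/\gamma,\qquad y\ge y_0 .
\end{equation}

\begin{thm}\label{main}
  Let $G$ be given by \eqref{GW} under \eqref{W}, and by \eqref{GL} under
  \eqref{L}.

  (i) $P_{\pi^*}(t)\sim G(t)$ as $t\to\infty$.

  (ii) For every policy $\pi$ and every $J>1$,
  \[
    \liminf_{t\to\infty}\int_t^{Jt}\frac{P_\pi(s)}{G(s)}\,\frac{ds}{s}
    \ge\log\frac{Jq}{p}.
  \]
  In particular $\limsup_{t\to\infty}P_\pi(t)/G(t)\ge1$, so that $\pi^*$ has
  the smallest tail constant among all policies.
\end{thm}

\begin{rem}
  Under $\pi^*$ a large job of size $y$ gives way to the jobs arriving in
  roughly the next $\Delta$ units of time.  Its own response time is then
  about $x$.  The first jobs which have to wait for it have response times
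  of about $z$.  Increasing $\Delta$ harms one job and helps many, and
  \eqref{star} balances the two effects.  Under \eqref{W} the rule is
  $h^{-1}\log(1/(hs))$ apart from the truncation.  This is the form which
  the boost of Yu and Scully takes for a small decay rate, with that rate
  replaced by the hazard rate at the largest job.
\end{rem}

\begin{cor}\label{weib}
  If $\Fb(t)=\exp(-t^\beta)$ with $0<\beta<1$, then
  \[
    \min_\pi\ \limsup_{t\to\infty}\
    \frac{P_\pi(t)}{t^{\rho(1-\beta)}\exp(-t^\beta)}
    =\frac{e^{-\kappa}}{(1-\rho)\beta^\rho}.
  \]
\end{cor}

A policy can do better than $G$ along a sparse sequence of deadlines, though
by Theorem~\ref{main}~(ii) it must then do worse elsewhere.  This has the
following consequence.

\begin{cor}\label{nocomp}
  Under \eqref{W} or \eqref{L} no policy is tail-competitive.  Indeed, for
  every policy $\pi$ there is a policy $\pi'$, given by a boost rule, such
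  that $\limsup_{t\to\infty}P_\pi(t)/P_{\pi'}(t)=\infty$.
\end{cor}

\begin{rem}
  The policy $\pi^*$ uses $\lambda$, $F$ and the job sizes.  We do not treat
  unknown sizes, nor subexponential tails outside \eqref{W} and \eqref{L}.
\end{rem}

For the proofs we need some further notation.  When a job of size $y$ is
singled out, we call it job $0$, measure time from its arrival, and relabel
the subsequent jobs $1,2,\dots$.  Given a boost rule, we then put
\[
  d_j=a_j-b_y(S_j),\qquad
  V(v)=\sum_{j\ge1}S_j\I(d_j\le v),\qquad
  m_y=\lambda\E[Sb_y(S)].
\]
A job is \emph{late} if its response time exceeds $t$.  Let $N(t)$ be the
number of late jobs in the first busy period.  A policy given by a boost
rule starts afresh with each busy period, and $\E\tau<\infty$, so that by
the renewal-reward theorem
\begin{equation}\label{cycle}
  P_\pi(t)=\E N(t)/\E\tau .
\end{equation}

\begin{thm}\label{upper}
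  Let $\pi$ be given by a boost rule.  There are constants $0<c<C$ such
  that, for each $\eps\in(0,1-\rho)$,
  \[
    P_\pi(t)\le\int_{ct}^{Ct}\nu_\eps(y,t)\,F(dy)+o(\Fb(t)),
  \]
  where
  \[
    \nu_\eps(y,t)=\I\Bigl(y+m_y+\frac\eps h>t\Bigr)
    +\frac{\lambda+\eps}{1-\rho-\eps}\,
    \E\Bigl(y+m_y-b_y(S)+\frac\eps h-t\Bigr)^+ .
  \]
\end{thm}

\begin{proof}
  Let $M$ be the maximal workload in the first busy period, and $\bar b$ the
  largest boost used in it.  No job arriving after $a_j+\bar b$ has priority
  over job $j$, so $T_j\le\bar b+M$.  Every size in the busy period is at
  most $M$.  Hence, for large $t$, $N(t)>0$ implies $M+C\log M/h(M)>t$.  By
  \eqref{hlow} and the monotonicity of $h$, this in turn implies, for
  suitable constants,
  \[
    M>X:=\max\{ct,\ t-C\log t/h(t)\}.
  \]
  Take $n=\lfloor t^2\rfloor$, and let $\rho'$, $u$, $L$, $R$ and $Z$ be as
  in Lemma~\ref{jump} of the Appendix.  Then $u^2=o(1/h(t))$, and regular
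  variation of $h$ gives
  \begin{equation}\label{poly}
    \Fb(X-u^2)\le t^C\Fb(t).
  \end{equation}

  We first discard the busy periods in which more than one job matters, or
  in which the workload before the large job is not small.  Call the busy
  period \emph{simple} if $\tau\le n$, $|L|\le1$ and $R\le u^2$.  When
  $\tau\le n$ we have $M\le Z$ and $N(t)\le t^2$.  So by \eqref{poly} and
  Lemma~\ref{jump}, busy periods which are not simple contribute $o(\Fb(t))$
  to $\E N(t)$.  A simple busy period with $N(t)>0$ contains exactly one job
  larger than $u$, and its size $y$ is at least $M-R\ge X-u^2$.  The case
  $y>Ct$ contributes at most $t^4\Fb(Ct)$, which is $o(\Fb(t))$ for large
  $C$ by \eqref{hlow}.

  Consider then a simple busy period with $X-u^2\le y\le Ct$, and single out
  its large job.  This job finds a workload of at most $R$ and has tag $0$.
  The later jobs of the busy period have tags $d_j$.  By the definition of
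  $R$, if a work-conserving queue is fed only by some of the jobs of size at
  most $u$ among the first $n$, then each of its busy periods has a length
  $B$ satisfying $B\le R+\rho'B$.  Thus $B\le u^2/(1-\rho')<t$.

  The jobs whose priority is at least that of a given job form a
  work-conserving queue on their own.  The given job can therefore be late
  only if it is served in a busy period of that queue which contains job
  $0$.  This requires that it be job $0$, or a job $j\ge1$ with $d_j\ge0$.
  Putting $d_0=0$, we see that a late job $j\ge0$ is completed by time
  $R+y+V'(d_j)$, where $V'$ is the truncated version of $V$ in
  Lemma~\ref{lln}~(ii).  Apply that lemma with $\eps/4$ in place of $\eps$.
  Outside an event depending only on $y$ and on what follows the arrival of
  job $0$, and having probability $O(t^{-K})$ for every $K$, we get
  \begin{align*}
    T_0>t\quad&\Longrightarrow\quad y+m_y+\eps/(2h)>t,\\
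    T_j>t,\ j\ge1\quad&\Longrightarrow\quad
    0\le(1-\rho-\eps)d_j<y+m_y-b_y(S_j)+\eps/(2h)-t .
  \end{align*}
  The expected number of arrivals in any interval of length $v$ is at most
  $(\lambda+\eps)v+C$, and $S_j$ is independent of $a_j$.  Since
  $1/h\to\infty$, the expected number of $j\ge0$ which satisfy the
  conditions on the right is at most $\nu_\eps(y,t)$ for large $t$.

  It remains to sum over the position $k$ of the large job in the busy
  period.  The event $\{\tau\ge k\}$ is independent of $S_k$ and of
  everything that follows.  Hence, for every $K$,
  \[
    \E N(t)\le\sum_{k\ge1}\P(\tau\ge k)
    \left[\int_{X-u^2}^{Ct}\nu_\eps(y,t)F(dy)
      +O(t^{2-K})\Fb(X-u^2)\right]+o(\Fb(t)).
  \]
  The sum equals $\E\tau$, and the result follows from \eqref{cycle} and
  \eqref{poly}.
\end{proof}

From now until the proof of Corollary~\ref{nocomp}, $b_y$ is the rule
\eqref{star}.  Since $\lambda\E[S\ell_y(S)]\to\kappa$, \eqref{bal} gives
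\begin{equation}\label{my}
  y+m_y=x+o(1/h).
\end{equation}
Hence, by Lemma~\ref{lln}~(i) and the monotonicity of $V$, for each fixed
$B$,
\begin{equation}\label{fluid}
  \sup_{|v|\le B/\gamma}\gamma\,\bigl|y+V(v)-x-\rho v\bigr|\to0
  \quad\text{in probability as $y\to\infty$}.
\end{equation}
This remains true if the jobs larger than $e^\Lambda$ are omitted from $V$,
because $\Delta\,\E[S;S>e^\Lambda]=O(\Delta/\log^2y)=o(1/h)$.

Lemma~\ref{gauge} contains the only properties of $G$ that we need, apart
from $G/\Fb\to\infty$.  Lemmas~\ref{ints} and \ref{sharp} lead to part (i)
of Theorem~\ref{main}, and Lemma~\ref{cost} to part (ii).

\begin{lem}\label{gauge}
  We have $-(\log G)'(t)=h(t)+O(1/t)$.  Further, as $y\to\infty$, uniformly
  in $|v|\le3\Lambda$,
  \[
    G\Bigl(x+\frac{pv}{h}\Bigr)\sim\frac{e^{-v}\Fb(y)}{(1-\rho)p},
    \qquad
    G\Bigl(z+\frac{v}{\gamma}\Bigr)\sim\frac{e^{-v}\Fb(y)}{(1-\rho)h}.
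  \]
\end{lem}

\begin{proof}
  The first statement follows by differentiation.  Under \eqref{W} we have
  $x/y,\,z/y=1+o(1/\log y)$.  Under \eqref{L} we have
  $x/(py),\,z/(qy)=1+O(\Lambda/\log y)$.  In either case
  $h(x)=(1+o(1/\Lambda))h/p$ and $h(z)=(1+o(1/\Lambda))\gamma$.  Since
  $h'=O(h/y)$ and $\Lambda^2=o(yh)$, it is enough to treat $v=0$.

  Under \eqref{W}, $G(y+v)\sim G(y)e^{-vh}$ whenever $v=O(\log y/h)$,
  because then $v^2h/y\to0$.  Substituting $v=x-y$ and $v=z-y$ gives the
  result.

  Under \eqref{L} put $l=\log y-\mu$.  For $t\asymp y$ and bounded $\eta$,
  \[
    G(t)\sim\frac{\theta e^{-rQ}}{1-\rho}\,\Fb(\theta t),\qquad
    \Fb(ye^\eta)\sim\Fb(y)\exp\Bigl(-\frac{l\eta+\eta^2/2}{\sigma^2}\Bigr).
  \]
  Now $\theta x=ye^\eta$ with $l\eta/\sigma^2=-rQ+o(1)$.  So
  $\Fb(\theta x)\sim e^{rQ}\Fb(y)$, which gives the first equivalence.
  Similarly $\theta z=ye^{\eta-\sigma^2}$ with
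  $l\eta/\sigma^2=(1-r)Q-\mu-\sigma^2+o(1)$.  So
  $\Fb(\theta z)\sim ye^{\sigma^2/2-(1-r)Q}\Fb(y)$.  As
  $e^Q=\theta yhe^{\sigma^2/2}$, this gives the second.
\end{proof}

Fix $c<1/p$ and $C>1/q$.  For $y\in[ct,Ct]$ we use the variable
\[
  w=\log\frac{(1-\rho)h(y)G(t)}{\Fb(y)} .
\]
Since $dw/dy=h+h'/h\sim h$, we have, uniformly on this interval,
\begin{equation}\label{change}
  F(dy)=(1+o(1))(1-\rho)\,q\gamma\,G(t)\,e^{-w}\,dw .
\end{equation}
The range of $w$ includes $[-2\Lambda,2\Lambda]$ for large $t$.  By
Lemma~\ref{gauge} and the monotonicity of $G$,
\begin{equation}\label{zw}
  \gamma(z-t)=w+o(1)\quad\text{uniformly in $|w|\le2\Lambda$}.
\end{equation}

\begin{lem}\label{ints}
  For each real $\eps$, as $t\to\infty$,
  \begin{align}
    \int_{ct}^{Ct}\I(x+\eps/h>t)\,F(dy)&\sim(1-\rho)p\,e^{\eps/p}\,G(t),
    \label{I1}\\
    \frac{\lambda}{1-\rho}\int_{ct}^{Ct}
    \E\Bigl(z-t+\frac{\ell_y(S)}{\gamma}+\frac\eps h\Bigr)^+F(dy)
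    &\sim\rho q\,e^{\eps/q}\,G(t).\label{I2}
  \end{align}
\end{lem}

\begin{proof}
  The inequality $x+\eps/h>t$ is equivalent to $G(x+\eps/h)<G(t)$.  By
  Lemma~\ref{gauge} this reads $\Fb(y)<(1-\rho)pe^{\eps/p+o(1)}G(t)$, and
  \eqref{I1} follows.

  By \eqref{change} the left side of \eqref{I2} is asymptotic to
  \[
    \lambda qG(t)\int e^{-w}\,
    \E\bigl(\gamma(z-t)+\ell_y(S)+\eps/q\bigr)^+dw .
  \]
  For $w<-2\Lambda$, Lemma~\ref{gauge} gives
  $\gamma(z-t)\le-2\Lambda+o(1)$, so the integrand vanishes.  For
  $w>2\Lambda$ it gives $w+o(1)=\log(G(t)/G(z))\ge c\gamma(z-t)$, so this
  range contributes $o(1)$ to the integral.  On the remaining range use
  \eqref{zw}.  The integrand there is dominated by
  $e^{-w}\E(w+\log^+S+C)^+$, which is integrable because
  $\int_{-\infty}^\infty e^{-w}(w+a)^+dw=e^a$.  The same identity shows that
  the integral tends to $e^{\eps/q}\E S$.
\end{proof}

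\begin{lem}\label{sharp}
  $\liminf_{t\to\infty}P_{\pi^*}(t)/G(t)\ge1$.
\end{lem}

\begin{proof}
  Fix $\eps>0$ and $B>0$.  Single out a job of size $y\in[ct,Ct]$ which is
  larger than all earlier jobs of its busy period.  Each statement below
  holds with probability tending to one, uniformly in $y$ and in the past.
  None of the next $\lfloor t^2\rfloor$ jobs is larger than $y$, so the jobs
  considered below have tags $d_j$.

  Let $D$ be the completion time of job $0$.  Every job arriving before both
  $D$ and $\Delta-\Lambda/\gamma$ is completed before $D$.  The law of large
  numbers therefore gives $D\ge y+\rho\min(D,\Delta)-o(y)$.  By \eqref{bal},
  $(1-\rho)\Delta=(1-q)y+o(y)$, so $D\le\Delta$ is impossible.  Hence
  $D\ge y+\rho\Delta-o(y)=\Delta+qy-o(y)$.

  It follows that all jobs with $(1-\rho)\gamma d_j\le B$ arrive before $D$.
  Thus $D\ge y+V(-1)$, and a job with $0<(1-\rho)\gamma d_j\le B$ is not
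  completed before time $y+V(d_j-1)$.  By \eqref{fluid}, for these jobs,
  \[
    T_0\ge x-o(1/h),\qquad
    T_j\ge z+\ell_y(S_j)/\gamma-(1-\rho)d_j-o(1/h),
  \]
  uniformly in $j$.  So job $0$ is late if $x-\eps/h>t$.  When $|w|\le B$,
  \eqref{zw} shows that job $j$ is late if
  \[
    0<(1-\rho)\gamma d_j\le\min\{B,(w+\ell_y(S_j)-\eps)^+\}.
  \]
  By Lemma~\ref{lln}~(i) the number of such jobs is
  \[
    \frac{\lambda}{(1-\rho)\gamma}
    \Bigl(\E\min\{B,(w+\log S-\eps)^+\}+o(1)\Bigr).
  \]

  The probability that $\tau\ge k$ and that the first $k-1$ jobs are all
  smaller than $ct$ tends to $\P(\tau\ge k)$.  The events that the $k$th job
  is the first of size at least $ct$ are disjoint.  Sum over $k$, and use
  Fatou's lemma, \eqref{cycle}, \eqref{change} and \eqref{I1}, to get
  \[
    \liminf_{t\to\infty}\frac{P_{\pi^*}(t)}{G(t)}\ge(1-\rho)pe^{-\eps/p}
    +\lambda q\int_{-B}^Be^{-w}\,\E\min\{B,(w+\log S-\eps)^+\}\,dw .
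  \]
  As $B\to\infty$ and $\eps\to0$ the right side tends to
  $(1-\rho)p+\rho q=1$.
\end{proof}

For the converse, fix $J>1$ and give a job with response time $T$ the cost
\[
  \Psi(T)=\int_t^{Jt}\I(s<T)\,\frac{ds}{sG(s)} .
\]
The next lemma shows that a large job forces a certain total cost, whatever
the server does.  In it the numbers $d_j$ serve only to classify the jobs.

\begin{lem}\label{cost}
  Fix $\eps\in(0,1)$, and single out a job whose size $y$ lies in
  \[
    Y_t=[(1+\eps)t/q,\ (1-\eps)Jt/p].
  \]
  There is an event, determined by $y$ and by the sizes and relative arrival
  times of the next $n=\lfloor t^2\rfloor$ jobs, on which every schedule
  satisfies
  \[
    y\,h(y)\Fb(y)\sum_{j=0}^n\Psi(T_j)\ge1-\eps .
  \]
  The probability of this event tends to one as $t\to\infty$, uniformly in
  $y\in Y_t$.
\end{lem}

\begin{proof}
  Fix a large $B$.  Write the completion time of job $j\ge0$ as
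  $x+\phi_j/\gamma$, where $\phi_j\le\infty$, and put $\chi_j=\gamma d_j$
  for $j\ge1$.  Then
  \[
    T_0=x+\phi_0/\gamma,\qquad
    T_j=z+(\phi_j-\chi_j+\ell_y(S_j))/\gamma .
  \]
  Both $x$ and $z$ lie in $[t,Jt]$, at distance at least $ct$ from its ends.
  So Lemma~\ref{gauge} gives, uniformly,
  \begin{align}
    yh\Fb(y)\Psi(T_0)&\ge(1-o(1))(1-\rho)p
    \int_{-B}^B\I(v<q\phi_0/p)\,e^v\,dv,\label{c0}\\
    yh\Fb(y)\Psi(T_j)&\ge(1-o(1))(1-\rho)q\gamma
    \int_{-2\Lambda}^{2\Lambda}
    \I\bigl(v<\phi_j-\chi_j+\ell_y(S_j)\bigr)\,e^v\,dv .\label{cj}
  \end{align}
  Suppose that $S_j\le e^\Lambda$.  We claim that the integral in \eqref{cj}
  is at least
  \begin{equation}\label{double}
    (1-o(1))\,S_j\int_{-B}^B\int_{-B}^B
    e^{\phi-\chi}\,\I(\phi_j>\phi,\ \chi_j\le\chi)\,d\phi\,d\chi .
  \end{equation}
  The double integral vanishes unless $\phi_j-\chi_j>-2B$.  In that case put
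  $v^*=\ell_y(S_j)+\min(\phi_j-\chi_j,2B)$, so that $|v^*|\le\Lambda+2B$.
  Since $S_j\le e^{\ell_y(S_j)}$, the double integral multiplied by $S_j$ is
  at most $e^{v^*}$.  The integral in \eqref{cj} is at least
  $e^{v^*}-e^{-2\Lambda}=(1-o(1))e^{v^*}$, which proves the claim.

  Now let
  \[
    U(\phi,\chi)=\gamma\sum_{j=1}^nS_j\,
    \I(S_j\le e^\Lambda,\ \chi_j\le\chi,\ \phi_j>\phi).
  \]
  With probability tending to one, no job after the $n$th has $\chi_j\le B$.
  So by \eqref{fluid}, on an event of the kind described in the lemma, the
  jobs $1\le j\le n$ with $S_j\le e^\Lambda$ and $\chi_j\le\chi$ have total
  size at least $x-y+(\rho\chi-o(1))/\gamma$, for all $|\chi|\le B$.  If
  $\phi\ge\phi_0$, then job $0$ has been completed by time $x+\phi/\gamma$,
  and so at most $x-y+\phi/\gamma$ of this work has been done by then.  As
  $U$ is nonnegative and nonincreasing in $\phi$, we conclude that
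  \[
    U(\phi,\chi)\ge\bigl(\rho\chi-\max(\phi,\phi_0)\bigr)^+-o(1),
    \qquad|\phi|,|\chi|\le B .
  \]
  Adding \eqref{c0} and \eqref{cj}, and using \eqref{double}, we obtain
  $yh\Fb(y)\sum_j\Psi(T_j)\ge\Phi_B(\phi_0)-o(1)$, where
  \begin{multline*}
    \Phi_B(\phi_0)=(1-\rho)p\int_{-B}^B\I(v<q\phi_0/p)\,e^v\,dv\\
    +(1-\rho)q\int_{-B}^B\int_{-B}^Be^{\phi-\chi}
    \bigl(\rho\chi-\max(\phi,\phi_0)\bigr)^+d\phi\,d\chi .
  \end{multline*}
  As $B\to\infty$, $\Phi_B(\phi_0)$ increases to
  \[
    (1-\rho)p\,e^{q\phi_0/p}+\rho q\,e^{-(1-\rho)\phi_0/\rho}.
  \]
  This is at least $1$, by the inequality of the arithmetic and geometric
  means with weights $(1-\rho)p$ and $\rho q$.  Each $\Phi_B$ is continuous
  on $[-\infty,\infty]$.  So, by Dini's theorem applied to $\min(\Phi_B,1)$,
  we may choose $B$ with $\Phi_B\ge1-\eps/2$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
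  By Theorem~\ref{upper}, \eqref{my} and Lemma~\ref{ints}, on letting
  $\eps\to0$,
  \[
    \limsup_{t\to\infty}P_{\pi^*}(t)/G(t)\le(1-\rho)p+\rho q=1 .
  \]
  Together with Lemma~\ref{sharp} this proves (i).

  For (ii) we may suppose that $Jq>p$.  Take $\eps$ small.  Call job $i$
  \emph{marked} if $S_i\in Y_t$, the event of Lemma~\ref{cost} occurs for
  it, and each of the next $\lfloor t^2\rfloor$ jobs is smaller than $t$.
  The last condition has probability tending to one.  Since $q\le1$, a
  marked job is larger than $t$.  Hence the groups formed by the marked jobs
  and their $\lfloor t^2\rfloor$ successors are disjoint.  By the reverse
  Fatou lemma and Lemma~\ref{cost},
  \begin{align*}
    \int_t^{Jt}\frac{P_\pi(s)}{G(s)}\,\frac{ds}s
    &\ge\limsup_{n\to\infty}\frac1n\sum_{j=1}^n\E\Psi(T_j)\\
    &\ge(1-\eps-o(1))\int_{Y_t}\frac{F(dy)}{yh(y)\Fb(y)}
    =(1-\eps-o(1))\log\frac{(1-\eps)Jq}{(1+\eps)p}.
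  \end{align*}
  Let $t\to\infty$ and then $\eps\to0$.  The last assertion of (ii) follows
  on letting $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{weib}]
  Put $h(t)=\beta t^{\beta-1}$ in \eqref{GW}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nocomp}]
  By Theorem~\ref{main}~(ii) there are large $t_k\to\infty$ such that
  $P_\pi(t_k)\ge G(t_k)/2$ and $t_k^2=o(t_{k+1})$.  Let $\pi'$ have the
  boost rule
  \[
    b_y(s)=\frac{3\log y}{(1-\rho)h(y)}
    \quad\text{if $t_k-1/h(t_k)\le y\le t_k^2$ for some $k$},
  \]
  with $b_y(s)=0$ otherwise.  Apply Theorem~\ref{upper} with $t=t_k$ and
  $\eps$ small.  For $ct\le y<t-1/h(t)$ we have $\nu_\eps(y,t)=0$.  The
  first term of $\nu_\eps$ therefore contributes at most
  $\Fb(t-1/h(t))=O(\Fb(t))$.  The second term is $O(t)$, and it vanishes
  unless $(y-t)h(y)>3\log y-\eps$.  That inequality implies
  $\Fb(y)\le Ct^{-3}\Fb(t)$.  Thus $P_{\pi'}(t_k)=O(\Fb(t_k))$, which is
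  $o(G(t_k))$.
\end{proof}

\appendix

\section*{Appendix}

We prove here the two estimates used above.  The techniques, namely
truncation and the subadditivity of $H$, are classical in the theory of
large deviations for heavy tails; see, for example, Nagaev (1979) and Pitman
(1980).

Fix $\rho'\in(\rho,1)$ and put $\delta=(1-\beta)/3$.  Given a large $X$ and
an integer $n\le X^3$, let $u=X^\delta$, $L=\{j\le n:S_j>u\}$ and
\[
  R=\max_{1\le k\le l\le n}
  \Bigl(\sum_{j=k}^lS_j\I(S_j\le u)-\rho'(a_l-a_k)\Bigr),
  \qquad Z=R+\sum_{j\in L}S_j .
\]

\begin{lem}\label{jump}
  We have $\P(Z>X)\le X^C\Fb(X)$.  For every $K$, uniformly in $n\le X^3$,
  \[
    \P\bigl(Z>X,\ \text{and either $|L|\ge2$ or $R>u^2$}\bigr)
    =O(X^{-K}\Fb(X)).
  \]
  Further, $\E[\tau;\tau>t^2]=O(t^{-K}\Fb(t))$ for every $K$.
\end{lem}

\begin{proof}
  Since $\E S<\rho'\E A_1$ and $\E S^2<\infty$, for large $u$ we have
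  \[
    \E[e^{S/u}\mid S\le u]\ \E e^{-\rho'A_1/u}\le1 .
  \]
  Hence $\E[e^{R/u}\mid L]\le en^2$.  Also
  $\Fb(X-v)\le\Fb(X)e^{v/(2u)}$ for all $v\ge0$ when $X$ is large.  For
  $v\le X/2$ this holds because $uh(X)\to0$, and for $v>X/2$ because
  $uH(X)/X\to0$.  Therefore
  \begin{equation}\label{R}
    \begin{gathered}
    \E[\Fb(X-R)\mid L]\le en^2\Fb(X),\\
    \E[\Fb(X-R)\I(R>u^2)\mid L]\le en^2e^{-u/2}\Fb(X).
    \end{gathered}
  \end{equation}

  Fix $\beta'\in(\beta,1)$.  By Karamata's theorem $yh(y)\le\beta'H(y)$ for
  large $y$.  As $h$ is eventually decreasing, whenever $y_1\ge y_i>u$ for
  $2\le i\le k$,
  \[
    H(y_1+\dots+y_k)\le H(y_1)+\sum_{i=2}^ky_ih(y_i)
    \le H(y_1)+\beta'\sum_{i=2}^kH(y_i).
  \]
  On $\{S>u\}$ the variable $H(S)$ has the standard exponential density.
  Choosing which of $k$ sizes is the largest, and integrating over it first,
  we find that for all $v$
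  \[
    \P(S_1+\dots+S_k>v,\ \min\nolimits_{i\le k}S_i>u)\le k\zeta^{k-1}\Fb(v),
  \]
  where
  \[
    \zeta=\E[e^{\beta'H(S)};S>u]=\Fb(u)^{1-\beta'}/(1-\beta').
  \]
  By \eqref{hlow}, $\zeta=O(X^{-K})$ for every $K$.  Given $L$, the variable
  $R$ is independent of the sizes $S_j$, $j\in L$.  Summing over the
  possible sets $L$ therefore multiplies the bounds \eqref{R} by at most
  \[
    1+\sum_{k\ge1}\binom nk k\zeta^{k-1}\le1+ne^{n\zeta}.
  \]
  The terms with $k\ge2$ add up to at most $n(e^{n\zeta}-1)$.  This proves
  the first two statements.

  If $\tau>n$ then $Z>(1-\rho')(a_n-a_1)$.  Also
  $\P(a_n-a_1<n/(2\lambda))\le e^{-cn}$ for large $n$.  The first statement,
  with $X=cn$, now gives $\P(\tau>n)\le n^C\Fb(cn)$.  For
  $n\ge\lfloor t^2\rfloor$ we have $H(cn)-H(t)\ge c\log^2n$ by \eqref{hlow},
  and the last statement follows by summation.
\end{proof}

In the final lemma a job of size $y$ is singled out, so that $a_j$ is a sum
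of $j$ interarrival times.

\begin{lem}\label{lln}~

  (i) Let $f$ and $g$ be functions, which may depend on $y$, such that
  $f\ge0$, $\E f(S)^2\le C$ and $0\le g\le C\log y/h$.  Then, uniformly in
  $f$ and $g$,
  \[
    h\cdot\Bigl(\sum_{j\ge1}f(S_j)\I(a_j\le g(S_j))
    -\lambda\E[f(S)g(S)]\Bigr)\to0\quad\text{in probability}.
  \]

  (ii) For any boost rule, let $V'$ be obtained from $V$ by omitting the
  jobs larger than $y^{2\delta}$.  For every $\eps\in(0,1)$ and $K$, as
  $y\to\infty$,
  \[
    \P\bigl(V'(v)>m_y+(\rho+\eps)v+\eps/h\ \text{ for some $v\ge0$}\bigr)
    =O(y^{-K}).
  \]
\end{lem}

\begin{proof}
  (i) Put $m=C\log y/h$.  By Kolmogorov's inequality, with probability
  arbitrarily close to one when $B$ is large, $|a_j-j/\lambda|\le B\sqrt m$
  for all $j\le2\lambda m$.  In that case the sum lies between the two sums
  \[
    \sum_{j\ge1}f(S_j)\I\bigl(j/\lambda\le g(S_j)\pm B\sqrt m\bigr).
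  \]
  Each of these has mean $\lambda\E[f(S)g(S)]+O(\sqrt m)$ and variance
  $O(m)$.  Finally $\sqrt m=o(1/h)$.

  (ii) Let $v\ge0$ be an integer, and put $\eta=\eps(v+1/h)/4$.  Let $k$ be
  the least integer exceeding $\lambda(v+\sup_sb_y(s)+\eta)$, so that
  $k\le C\eta\log y$.  The interarrival times are nonnegative with finite
  second moment, and so
  \[
    \P(a_j<j/\lambda-\eta\ \text{ for some $j\le k$})
    \le k\exp(-c\eta^2/k).
  \]
  Outside this event,
  \[
    V'(v)\le\sum_{j=1}^kS_j\,
    \I\bigl(S_j\le y^{2\delta},\ j/\lambda\le v+b_y(S_j)+\eta\bigr).
  \]
  The terms on the right are independent, are bounded by $y^{2\delta}$, and
  have variances at most $\E S^2$.  Their sum has mean at most
  $m_y+\rho(v+\eta)$.  By Bernstein's inequality we conclude that
  \[
    \P(V'(v)>m_y+\rho v+2\eta)\le(k+1)\exp(-c\eta y^{-2\delta}).
  \]
  Since $y^{-2\delta}/h=y^{\delta+o(1)}$, the sum of these bounds over all
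  integers $v\ge0$ is $O(y^{-K})$.  The result for real $v$ follows because
  $V'$ is nondecreasing.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} \textsc{Asmussen, S.} (1998).  Subexponential asymptotics for
  stochastic processes: extremal behavior, stationary distributions and
  first passage probabilities.  {\it Ann.\ Appl.\ Probab.}, {\bf 8},
  354--374.

\bibitem{BBNZ} \textsc{Borst, S.C.}, \textsc{Boxma, O.J.},
  \textsc{N\'u\~nez-Queija, R.} and \textsc{Zwart, A.P.} (2003).  The impact
  of the service discipline on delay asymptotics.  {\it Performance
  Evaluation}, {\bf 54}, 175--206.

\bibitem{BZ} \textsc{Boxma, O.} and \textsc{Zwart, B.} (2007).  Tails in
  scheduling.  {\it ACM SIGMETRICS Perform.\ Eval.\ Rev.}, {\bf 34}, 4,
  13--20.

\bibitem{FZ} \textsc{Foss, S.} and \textsc{Zachary, S.} (2003).  The maximum
  on a random time interval of a random walk with long-tailed increments and
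  negative drift.  {\it Ann.\ Appl.\ Probab.}, {\bf 13}, 37--53.

\bibitem{GYSH} \textsc{Grosof, I.}, \textsc{Yang, K.}, \textsc{Scully, Z.}
  and \textsc{Harchol-Balter, M.} (2021).  Nudge: stochastically improving
  upon FCFS.  {\it Proc.\ ACM Meas.\ Anal.\ Comput.\ Syst.}, {\bf 5}, 2.

\bibitem{JM} \textsc{Jelenkovi\'c, P.} and \textsc{Mom\v{c}ilovi\'c, P.}
  (2003).  Large deviation analysis of subexponential waiting times in a
  processor-sharing queue.  {\it Math.\ Oper.\ Res.}, {\bf 28}, 587--608.

\bibitem{LHS} \textsc{Li, Z.}, \textsc{Harchol-Balter, M.} and
  \textsc{Scheller-Wolf, A.} (2026).  SPLIT: SymPathy for Large jobs
  Improves Tail latency.  arXiv:2605.13749.

\bibitem{Nag} \textsc{Nagaev, S.V.} (1979).  Large deviations of sums of
  independent random variables.  {\it Ann.\ Probab.}, {\bf 7}, 745--789.

\bibitem{NWZ} \textsc{Nuyens, M.}, \textsc{Wierman, A.} and
  \textsc{Zwart, B.} (2008).  Preventing large sojourn times using SMART
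  scheduling.  {\it Oper.\ Res.}, {\bf 56}, 88--101.

\bibitem{Pak} \textsc{Pakes, A.G.} (1975).  On the tails of waiting-time
  distributions.  {\it J.\ Appl.\ Probab.}, {\bf 12}, 555--564.

\bibitem{Pit} \textsc{Pitman, E.J.G.} (1980).  Subexponential distribution
  functions.  {\it J.\ Austral.\ Math.\ Soc.\ Ser.\ A}, {\bf 29}, 337--347.

\bibitem{SR} \textsc{Stolyar, A.L.} and \textsc{Ramanan, K.} (2001).
  Largest weighted delay first scheduling: large deviations and optimality.
  {\it Ann.\ Appl.\ Probab.}, {\bf 11}, 1--48.

\bibitem{Ver} \textsc{Veraverbeke, N.} (1977).  Asymptotic behavior of
  Wiener--Hopf factors of a random walk.  {\it Stoch.\ Process.\ Appl.},
  {\bf 5}, 27--37.

\bibitem{WZ} \textsc{Wierman, A.} and \textsc{Zwart, B.} (2012).  Is
  tail-optimal scheduling possible?  {\it Oper.\ Res.}, {\bf 60},
  1249--1257.

\bibitem{YS} \textsc{Yu, G.} and \textsc{Scully, Z.} (2024).  Strongly
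  tail-optimal scheduling in the light-tailed M/G/1.  {\it Proc.\ ACM
  Meas.\ Anal.\ Comput.\ Syst.}, {\bf 8}, 2.

\bibitem{ZB} \textsc{Zwart, A.P.} and \textsc{Boxma, O.J.} (2000).  Sojourn
  time asymptotics in the M/G/1 processor sharing queue.  {\it Queueing
  Systems}, {\bf 35}, 141--166.

\end{thebibliography}
\end{document}
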